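\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\gb}{g^{\flat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Sharp Perimeter Form of the P\'olya--Szeg\H{o} Theorem for Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ denote torsional rigidity, $L$ perimeter, and $R_N$ the regular $N$-gon of area $A$. We prove that, for all sufficiently large $N$, $R_N$ is the unique maximizer of $T$ among all planar convex sets of area $A$ and perimeter at least $L(R_N)$. The competitors need not be polygons. This follows from a sharp bound for $T$ in terms of area and perimeter, valid when the isoperimetric ratio is below an absolute threshold, with equality exactly for regular polygons. We deduce that, for every $N\ge3$, every convex $N$-gon $P$ of area $A$ satisfies
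\[
T(R_N)-T(P)\ge cA^2\Bigl(\frac{\varepsilon}{N}+\varepsilon^{3/2}\Bigr),
\qquad \varepsilon=1-\frac{L(R_N)^2}{L(P)^2},
\]
with an absolute constant $c>0$. Both terms have optimal order. Gui, Hu and Li had obtained a bound of order $\varepsilon^2$ for tangential polygons. We also find the asymptotically best constant in the linear term, and the sharp leading constant in a perimeter form of the Faber--Krahn inequality for convex sets.
\end{abstract}

\maketitle

\section{Introduction}

The torsional rigidity of a bounded Lipschitz domain $\Omega\subset\R^2$ is $T(\Omega)=\int_\Omega u$, where $u\in H^1_0(\Omega)$ solves $-\Delta u=1$. By duality,
\begin{equation}\label{eq:dual}
T(\Omega)=\min\Bigl\{\int_\Omega|F|^2:\ F\in L^2(\Omega;\R^2),\ \operatorname{div}F=1\Bigr\}.
\end{equation}
We write $L(\Omega)$ for the perimeter. All convex sets below are open, bounded and nonempty.

The Saint--Venant inequality reads $T(\Omega)\le|\Omega|^2/(8\pi)$. P\'olya and Szeg\H{o} \cite{PS} conjectured that among $N$-gons of area $A$ the maximizer is the regular one, $R_N$. Gui, Hu and Li \cite{GHL} proved this for tangential $N$-gons $P$, with the deficit estimate
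\begin{equation}\label{eq:GHL}
T(R_N)-T(P)\ge\frac{A^2}{8N\tan(\pi/N)}\,\varepsilon_N(P)^2,
\qquad
\varepsilon_N(P):=1-\frac{L(R_N)^2}{L(P)^2}.
\end{equation}
Bogosel, Bucur and Fragal\`a then proved local maximality among convex $N$-gons \cite{BBF1}. The full conjecture was settled independently by Wang \cite{Wang} and by Bogosel, Bucur and Fragal\`a \cite{BBF2}. Wang also proved quadratic stability in the Hausdorff distance, with a constant depending on $N$. The eigenvalue analogue was proved for convex polygons with many sides in \cite{CGHL}, and in general in \cite{Wang,Li}. The proofs in \cite{GHL,Wang,BBF2,Li} divide the polygon into cells attached to its sides, and the bound on the number of sides is essential to them.

We show that, for large $N$, this bound can be replaced by a lower bound on the perimeter. The question belongs to the study of Blaschke--Santal\'o diagrams of convex sets. For the first Dirichlet eigenvalue, the numerical work of Ftouhi and Lamboley \cite{FL} suggests that regular polygons lie on the boundary of the diagram. Lamboley, Novruzi and Pierre \cite{LNP} showed that related problems, in which perimeter is rewarded, have polygonal solutions. For torsion, Fragal\`a, Gazzola and Lamboley \cite{FGL} proved $T(P)\le T(R_N)$ for convex polygons whose perimeter exceeds a threshold larger than $L(R_N)$. We reach the threshold $L(R_N)$ itself.

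As in \cite{GHL}, let $h(a)$ be the torsional rigidity of the triangle $\{0<x_1<1,\ 0<x_2<ax_1\}$, with a Dirichlet condition on $x_1=1$ and Neumann conditions on the other sides. For a convex set $K$, define $\alpha(K)\in[0,\pi/2)$ by
\[
\frac{\tan\alpha(K)}{\alpha(K)}=\frac{L(K)^2}{4\pi|K|},
\qquad\text{and put}\qquad
\Theta(\alpha)=\frac{2\alpha\,h(\tan\alpha)}{\pi\tan^2\alpha}.
\]
Then $\alpha(R_N)=\pi/N$, and reflection in the symmetry axes gives $T(R_N)=\Theta(\pi/N)|R_N|^2$; see \cite[Proposition~2.1]{GHL}.

\begin{theorem}[Sharp perimeter inequality]\label{thm:main}
There is $\alpha_*>0$ such that every convex set $K\subset\R^2$ with $0<\alpha(K)\le\alpha_*$ satisfies
\begin{equation}\label{eq:main}
T(K)\le\Theta\bigl(\alpha(K)\bigr)\,|K|^2 .
\end{equation}
Equality holds if and only if $K$ is a regular polygon.
\end{theorem}

\begin{corollary}\label{cor:extremal}
There is $N_0$ such that, for every $N\ge N_0$, the regular $N$-gon is the unique maximizer of $T$, up to congruence, among convex sets $K$ with $|K|=|R_N|$ and $L(K)\ge L(R_N)$.
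\end{corollary}

By the polygonal isoperimetric inequality, this class contains every convex $N$-gon of area $|R_N|$. The next consequence holds for all $N$.

\begin{corollary}[Optimal perimeter deficit]\label{cor:deficit}
There is an absolute constant $c>0$ such that, for every $N\ge3$ and every convex polygon $P$ with at most $N$ sides and $|P|=|R_N|=A$,
\begin{equation}\label{eq:deficit}
T(R_N)-T(P)\ge cA^2\Bigl(\frac{\varepsilon_N(P)}{N}+\varepsilon_N(P)^{3/2}\Bigr).
\end{equation}
The largest constant $c_N$ for which $T(R_N)-T(P)\ge c_NA^2\varepsilon_N(P)$ holds in this class satisfies
\begin{equation}\label{eq:cN}
c_N=\frac{9\zeta(3)}{2\pi^3N}+O(N^{-2}).
\end{equation}
For $N\ge N_0$, both statements remain true in the class of all convex sets of area $A$ and perimeter at least $L(R_N)$.
\end{corollary}

Compared with \eqref{eq:GHL}, tangentiality is removed and the exponent $2$ is lowered to $1$ for fixed $N$, and to $3/2$ uniformly in $N$. Regular polygons with fewer sides show that neither the exponents nor the factor $1/N$ can be improved. The constant $c$, unlike the one in \eqref{eq:GHL}, is not explicit. For the finitely many $N<N_0$ we derive \eqref{eq:deficit} from Wang's stability theorem. Theorem~\ref{thm:main} itself does not use the polygonal inequality.

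We expect \eqref{eq:main} to hold for every convex set. It would then interpolate between the Saint--Venant inequality, as $\alpha\to0$, and Makai's inequality $T\le\frac23|K|^3/L^2$ \cite{Makai}, as $\alpha\to\pi/2$. We have not proved this, and we do not compute $\alpha_*$ or $N_0$.

The proof starts, like Fuglede's \cite{Fuglede}, from the radial function of $K$. We cut $K$ into sectors on which this function is monotone. These sectors play the role of the right triangles in \cite{GHL}, but their bases may be curved. To leading order, the balance between torsion and perimeter in one sector is a nonlocal one-dimensional functional. Our main tool is a sharp inequality for this functional, whose only extremal corresponds to half a side of a regular polygon. An expansion alone would give \eqref{eq:main} only up to an error. To remove the error, we use the exact flux of the triangle in nearly extremal sectors and bound every remainder by the distance from the regular configuration.

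Section~\ref{sec:cells} sets up the sectors, and Section~\ref{sec:line} proves the one-dimensional inequality. Section~\ref{sec:single} estimates individual sectors, and Section~\ref{sec:proof} assembles them. The two corollaries are proved in Section~\ref{sec:deficit}. Section~\ref{sec:spectral} treats the first eigenvalue.

\section{Convex sets and mixed cells}\label{sec:cells}

In Sections~\ref{sec:cells}, \ref{sec:single} and~\ref{sec:proof}, $K$ is convex, $|K|=\pi$, and $\alpha=\alpha(K)>0$ is small. The symbol $o(1)$ refers to $\alpha\to0$ and is uniform in $K$. The positive constants $c,C$ are independent of $K$ and $\alpha$. We put
\[
\sigma=\frac{\zeta(3)}{\pi^3},\qquad \cD=\frac\pi8-T(K).
\]

Place the origin at the point $O$ minimizing $\int_{\partial K}((x-O)\cdot\nu)^2\dd s$, where $\nu$ is the outer normal. By Bonnesen's inequality, $K$ is within Hausdorff distance $o(1)$ of a unit disk. Weak continuity of surface area measures \cite{Schneider} shows that $O$ is within $o(1)$ of its center. Write $\partial K=\{\rho(\theta)e^{i\theta}\}$ and set
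\[
g=\rho^2-1,\qquad t=\frac{\rho'}{\rho}=\tan\omega,\qquad p=x\cdot\nu=\rho\cos\omega ,
\]
with $|\omega|<\pi/2$. Then $\int g=0$. Since $p\ge\min\rho$, we have $\|g\|_\infty+\|\omega\|_\infty=o(1)$. The normal has argument $\theta-\omega$, so convexity means that
\begin{equation}\label{eq:convex}
\theta-\omega(\theta)\ \text{ is nondecreasing.}
\end{equation}
The choice of $O$ gives $\int p\,\nu\dd s=0$. Also $\int\nu\dd s=0$ and $\nu\dd s=\rho(1-it)e^{i\theta}\dd\theta$. Hence, for every constant $r$,
\begin{equation}\label{eq:center}
\Bigl|\int(p-r)e^{i\theta}\dd\theta\Bigr|\le o(1)\int|p-r|\dd\theta .
\end{equation}

We use coordinates $x=\rho(\theta)e^{-y}e^{i\theta}$ with $y>0$. Subscripts $\theta,y$ denote derivatives in these coordinates. The Dirichlet form becomes
\[
E(\psi,\chi)=\iint\bigl[(\psi_\theta+t\psi_y)(\chi_\theta+t\chi_y)+\psi_y\chi_y\bigr]\dd\theta\dd y .
\]
Thus $E(\psi):=E(\psi,\psi)=(1+o(1))E_0(\psi)$, where $E_0(\psi)=\iint(\psi_\theta^2+\psi_y^2)$. Define
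\[
J(\psi)=\int\psi(\theta,0)\,\rho^2t\dd\theta-E(\psi),
\qquad\text{and note that }\rho^2t=g'/2 .
\]

\begin{proposition}[Flux bound]\label{prop:flux}
For every $\psi\in H^1(K)$ we have $\cD\ge J(\psi)-\frac1{16}\int g^2$.
\end{proposition}

\begin{proof}
Insert $F=x/2+(\partial_2\psi,-\partial_1\psi)$ in \eqref{eq:dual}. We have $\int_K|x|^2/4=\frac1{16}\int\rho^4=\frac\pi8+\frac1{16}\int g^2$. By the divergence theorem, the mixed term is $\int_K(x_1\partial_2\psi-x_2\partial_1\psi)=-\int\psi(\theta,0)\rho\rho'\dd\theta$.
\end{proof}

\begin{lemma}\label{lem:apriori}
If $\cD\le\alpha^3$, then
\[
\int g^2+\int|t|^3\le C\alpha^3,\qquad \int t^2\le C\alpha^2,\qquad \|g\|_\infty\le C\alpha^{5/4}.
\]
\end{lemma}

\begin{proof}
Let $\hat g_k$ be the Fourier coefficients of $g$, and let $[g]^2=\sum|k||\hat g_k|^2$. This quantity is comparable to $\iint|g(\theta)-g(\theta')|^2|\theta-\theta'|^{-2}$. If $\omega(\theta)=z>0$, then \eqref{eq:convex} gives $\omega\ge z/2$ on $(\theta-z/2,\theta)$, so the integral in $\theta'$ is at least $cz^3$. For $z<0$ use the interval to the right of $\theta$. Hence $\int|t|^3\le C[g]^2$.

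Since $p-1=g/2+O(g^2+t^2)$, \eqref{eq:center} gives $|\hat g_{\pm1}|\le o(1)\|g\|_2+C\int t^2$. Moreover $(\int t^2)^2\le o(1)\int|t|^3$. Therefore $|\hat g_{\pm1}|=o(1)[g]$ and $\sum|\hat g_k|^2\le(\frac12+o(1))[g]^2$. The function $\psi=\frac i4\sum_{k\ne0}\operatorname{sgn}(k)\hat g_ke^{ik\theta-|k|y}$ has $J(\psi)=(\frac\pi8+o(1))[g]^2$. Proposition~\ref{prop:flux} now yields $\cD\ge c[g]^2$, which proves the first bound. The others follow from H\"older's inequality and $\|g\|_\infty^2\le2\|g\|_2\|g'\|_2$.
\end{proof}

By \eqref{eq:convex}, the sets $\{\omega(\theta+)>0\}$ and $\{\omega(\theta-)<0\}$ are open and disjoint, and $\omega=0$ almost everywhere outside them. We call their components \emph{cells}. Neither set is the whole circle, because $\int t=0$. The reflection $\theta\mapsto-\theta$, together with $\psi\mapsto-\psi(-\theta,y)$, preserves $J$ and exchanges the two kinds of cells. So each cell can be written as $I=(0,\ell)$ with
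\begin{equation}\label{eq:cell}
0\le\omega(\theta)\le\theta,\qquad \theta-\omega(\theta)\ \text{ nondecreasing}.
\end{equation}
A test function on $I$ is a finite-energy function on $I\times(0,\infty)$ that vanishes for $\theta\in\partial I$. We extend it by zero.

Let $G_\ell$ be the inverse square root of $-\mathrm d^2/\mathrm d\theta^2$ on $(0,\ell)$ with Dirichlet conditions. Its kernel is
\[
G_\ell(x,x')=\frac1\pi\log\left|\frac{\sin(\pi(x+x')/2\ell)}{\sin(\pi(x-x')/2\ell)}\right| .
\]
This is twice the Green function of the strip $(0,\ell)\times\R$, restricted to $y=0$. It is therefore positive and increases with the interval. Expanding in sines, one finds
\begin{equation}\label{eq:flat}
\max_\psi\Bigl\{\int_0^\ell\psi(\cdot,0)\varphi-E_0(\psi)\Bigr\}=\frac14\langle\varphi,G_\ell\varphi\rangle,
\qquad
\langle\theta,G_\ell\theta\rangle=2\sigma\ell^4 .
\end{equation}
The maximizer has trace $\frac12G_\ell\varphi$.

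The \emph{model cell} of opening $\ell$ is the right triangle with $\omega(\theta)=\theta$ and area $\ell/2$. Its radial function is $\rho_\ell=r_\ell/\cos\theta$, where $r_\ell^2=\ell/\tan\ell$. Let $u$ be its mixed torsion function. The field $-\nabla u-x/2$ is divergence free and tangent to the two radial sides. It therefore equals $(\partial_2\psi_\ell,-\partial_1\psi_\ell)$ for a test function $\psi_\ell$. Since $-\nabla u$ is the optimal flux, $\psi_\ell$ maximizes $J$ on the model cell. The computation in Proposition~\ref{prop:flux} gives
\begin{equation}\label{eq:d}
d(\ell):=\frac\ell{16}-r_\ell^4h(\tan\ell)=J(\psi_\ell)-\frac1{16}\int_0^\ell(\rho_\ell^2-1)^2 .
\end{equation}
The base of the model cell has length $\ell+e(\ell)$, where $e(\ell):=\sqrt{\ell\tan\ell}-\ell=\ell^3/6+O(\ell^5)$. From the definitions,
\begin{equation}\label{eq:de}
\pi^2\Theta(\alpha)=\frac\pi8-\frac{2\pi d(\alpha)}\alpha,
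\qquad
L(K)=2\pi+\frac{2\pi e(\alpha)}\alpha .
\end{equation}

\begin{lemma}\label{lem:model}
For small $\ell$ the following hold.
\begin{enumerate}
\item[(a)] The function $\hat\psi_\ell(\theta,y)=\ell^{-2}\psi_\ell(\ell\theta,\ell y)$, as an element of $H^1((0,1)\times(0,\infty))$, and the number $d(\ell)/\ell^4$ extend analytically to $\ell=0$. Moreover $d(\ell)=\frac\sigma2\ell^4+O(\ell^5)$.
\item[(b)] $\int_0^\ell\partial_\theta\psi_\ell(\theta,0)^2\dd\theta\le(1+C\ell)\ell^3/12$. In particular $|\psi_\ell(\theta,0)|\le C\ell^2$.
\item[(c)] With $q=\partial_\theta\psi_\ell+\tan\theta\,\partial_y\psi_\ell$, for every $\theta$,
\[
\Bigl|\int_0^\infty q\,\partial_y\psi_\ell\dd y\Bigr|+\int_0^\infty(\partial_y\psi_\ell)^2\dd y\le C\ell^3 .
\]
\end{enumerate}
\end{lemma}

The expansion in (a) agrees with the one found in \cite{GHLZ}.

\begin{proof}
(a) After rescaling, $\ell^{-4}J$ is a uniformly coercive quadratic functional on a fixed space. Its coefficients $\tan(\ell\theta)$ and $\ell^{-1}\rho_\ell(\ell\theta)^2\tan(\ell\theta)$ are analytic in $\ell$. Hence so are its maximizer and its maximum. By \eqref{eq:flat}, the maximum at $\ell=0$ is $\sigma/2$. The last integral in \eqref{eq:d} is analytic and is $O(\ell^5)$.

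(b) Write $\psi=\psi_\ell$ and $t=\tan\theta$. The function $u$ is $C^1$ on the closed triangle. Indeed, it is smooth at the right angle by reflection, the other Dirichlet--Neumann angle is acute, and the Neumann angle is convex \cite{Grisvard}. This justifies the integrations below. The Euler--Lagrange equations are
\[
q_\theta+(tq+\psi_y)_y=0,\qquad
-(1+t^2)\psi_y=t\bigl(\rho_\ell^2/2+\psi_\theta\bigr)\ \text{ on }y=0 .
\]
Multiply the first by $\psi_y$ and integrate in $y$. For $Z(\theta)=\int_0^\infty q\psi_y\dd y$ this gives the Rellich identity
\[
2Z'(\theta)=\bigl[(1+t^2)\psi_y^2-\psi_\theta^2\bigr]_{y=0},\qquad Z(0)=Z(\ell)=0 .
\]
Consequently, with norms taken in $L^2(0,\ell)$ at $y=0$,
\[
\|\psi_\theta\|=\bigl\|\sqrt{1+t^2}\,\psi_y\bigr\|\le\|t\rho_\ell^2/2\|+\tan\ell\,\|\psi_\theta\| .
\]
Since $\|\theta/2\|^2=\ell^3/12$, this proves (b). It also gives $|Z|\le C\ell^3$.

(c) The function $w=-\psi_y$ equals $x_1\partial_2u-x_2\partial_1u$. It is harmonic, vanishes on the radial sides, and equals $x_2|\nabla u|$ on the base. The comparison $0\le u\le(r_\ell^2-x_1^2)/2$ gives $|\nabla u|\le r_\ell$ on the base. Hence $0\le w\le\ell$ by the maximum principle, and $\int_0^\infty w^2\dd y\le\ell\,\psi(\theta,0)\le C\ell^3$.
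\end{proof}

\section{A sharp one-dimensional inequality}\label{sec:line}

The following theorem is the leading-order form of \eqref{eq:main} on one cell.

\begin{theorem}\label{thm:line}
Let $\ell>0$. Suppose that $0\le\varphi(x)\le x$ on $(0,\ell)$ and that $x-\varphi(x)$ is nondecreasing. Then
\[
\cS(\varphi):=\frac1\sigma\langle\varphi,G_\ell\varphi\rangle-9\int_0^\ell\varphi^2+\ell\ \ge\ 0,
\]
with equality if and only if $\ell=1$ and $\varphi(x)=x$. Moreover, for each $\eta>0$ there is $c_\eta>0$ such that
\begin{equation}\label{eq:line-stable}
\cS(\varphi)\ge c_\eta\Bigl(\langle\varphi,G_\ell\varphi\rangle+\int_0^\ell\varphi^2+\ell\Bigr)
\end{equation}
whenever $\ell\ge\frac14$ and $\max\{|\ell-1|,\int_0^\ell(x-\varphi)\}\ge\eta$.
\end{theorem}

We first bound the nonlocal term by a local one, and then slice the result.

\subsection*{Step 1: Comparison with a tangent triangle}
Put $r=\ell-x$ and $m(r)=r+\varphi(\ell-r)$. Then $m$ is nondecreasing and $r\le m(r)\le\ell$. Fix $x$ with $z=\varphi(x)>0$. On $(x-z,x)$ we have $\varphi(x')\ge x'-(x-z)$. The interval $(x-z,\ell)$ has length $m=m(r)$. Positivity and domain monotonicity of the kernel give
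\[
\int_0^xG_\ell(x,x')\varphi(x')\dd x'\ge\int_0^zG_m(z,x')\,x'\dd x'
=\frac1\pi\int_0^{2z}(\tau-z)\log\sin\frac{\pi\tau}{2m}\dd\tau .
\]
After an integration by parts, the right side equals $\sigma z^2v(z/m)$, where
\begin{equation}\label{eq:v}
v(\lambda)=\frac{2}{\pi\sigma}\int_0^1(1-\tau)\,\pi\lambda\tau\cot(\pi\lambda\tau)\dd\tau
=\frac{\pi^2}{\zeta(3)}\Bigl(1-\sum_{n\ge1}b_n\lambda^{2n}\Bigr)
\end{equation}
and $b_n=4\zeta(2n)/((2n+1)(2n+2))>0$. Here we used $\pi x\cot\pi x=1-2\sum_{n\ge1}\zeta(2n)x^{2n}$. By symmetry of the kernel,
\begin{equation}\label{eq:local}
\frac1\sigma\langle\varphi,G_\ell\varphi\rangle\ge\int_0^\ell Y\bigl(m(r)-r,r\bigr)\dd r,
\qquad Y(z,r)=2z^3v\Bigl(\frac z{z+r}\Bigr).
\end{equation}
Equality holds for $\varphi(x)=x$.

\subsection*{Step 2: Slicing}
For $0<\mu<\ell$, the set $\{r:r<\mu<m(r)\}$ is an interval, possibly empty, with right endpoint $\mu$. Denote its length by $\mu\lambda(\mu)$, so that $0\le\lambda(\mu)\le1$. Write $Y(m-r,r)=\int_r^m\partial_zY(\mu-r,r)\dd\mu$, and treat $\varphi^2$ in the same way. Fubini's theorem gives
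\begin{equation}\label{eq:slice}
\int_0^\ell Y\bigl(m(r)-r,r\bigr)\dd r=\int_0^\ell\mu^3\lambda^3\kappa(\lambda)\dd\mu,
\qquad
\int_0^\ell\varphi^2=\int_0^\ell\mu^2\lambda^2\dd\mu,
\end{equation}
where $\lambda=\lambda(\mu)$ and
\[
\lambda^3\kappa(\lambda)=\int_0^\lambda\bigl(6\tau^2v(\tau)+2\tau^3(1-\tau)v'(\tau)\bigr)\dd\tau
=2\lambda^3v(\lambda)-2\int_0^\lambda\tau^4v'(\tau)\dd\tau .
\]
By \eqref{eq:v},
\[
\kappa(\lambda)=\frac{2\pi^2}{\zeta(3)}\Bigl[1-\sum_{n\ge1}b_n\Bigl(\lambda^{2n}-\frac n{n+2}\lambda^{2n+1}\Bigr)\Bigr].
\]
Each term of the sum is convex on $[0,1]$, because $(2n-1)(n+2)\ge n(2n+1)$. Thus $\kappa$ is concave, and $\kappa(0)=2\pi^2/\zeta(3)>16$. For $\varphi(x)=x$ we have $\lambda\equiv1$, so \eqref{eq:flat} and the equality case of \eqref{eq:local} give $\kappa(1)=8$. Hence $\kappa(\lambda)\ge16-8\lambda$, and
\begin{equation}\label{eq:H}
\cS(\varphi)\ge\int_0^\ell H\bigl(\mu,\lambda(\mu)\bigr)\dd\mu,
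\qquad
H(\mu,\lambda)=1-9\mu^2\lambda^2+\mu^3\lambda^3(16-8\lambda).
\end{equation}

\subsection*{Step 3: The polynomial inequality}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The polynomial
\[
Q(z)=1-9z^2+16z^3-8z^4=(1-z)\bigl(1-z+2z(1-2z)^2\bigr)
\]
is positive on $[0,1)$. We have
\[
H(\mu,\lambda)=(1-9\mu^2+8\mu^3)+9\mu^2(1-\mu)(1-\lambda^2)+\mu^3Q(\lambda).
\]
For $\ell_1=\min\{\ell,1\}$ it follows that
\[
\int_0^{\ell_1}H\dd\mu\ge\ell_1(1-\ell_1)^2(2\ell_1+1)\ge0 .
\]
The first inequality is strict unless $\lambda=1$ almost everywhere on $(0,\ell_1)$.

Now let $\mu>1$ and $z=\mu\lambda$. If $z\le1$, then $H=Q(z)+8z^3(z-\lambda)>0$. If $z>1$, then $H\ge1-9z^2+8z^3=(z-1)(8z^2-z-1)>0$. Thus $\cS(\varphi)\ge0$. Equality forces $\ell=1$ and $\lambda=1$ almost everywhere. Then $\int\varphi^2=1/3$ by \eqref{eq:slice}, so $\varphi(x)=x$. The converse follows from \eqref{eq:flat}.

For $\frac14\le\ell\le3$, \eqref{eq:line-stable} follows from the equality case by compactness. Indeed, after rescaling to $(0,1)$, the admissible functions form a compact subset of $L^2$ by Helly's theorem, and $\cS$ is continuous.

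For $\mu\ge2$ we have $H\ge1-9z^2+z^3\max\{8,16-4z\}$. The right side is positive for all $z\ge0$ by the preceding cases, so it is at least $c(1+z^2)$. Hence, if $\ell\ge3$,
\[
\cS(\varphi)\ge c\int_2^\ell(1+\mu^2\lambda^2)\dd\mu\ge c'\Bigl(\ell+\int_0^\ell\varphi^2\Bigr).
\]
Finally, $\sigma^{-1}\langle\varphi,G_\ell\varphi\rangle\le\cS(\varphi)+9\int\varphi^2$.
\end{proof}

\section{Estimates on individual cells}\label{sec:single}

Assume in this section that $\cD\le\alpha^3$. Choose $\Lambda,\Lambda_0$ so that
\[
S(\ell):=d(\ell)-\Lambda e(\ell)+\Lambda_0\ell
\]
has a double zero at $\ell=\alpha$. By Lemma~\ref{lem:model}(a),
\begin{equation}\label{eq:mult}
\Lambda=\tfrac92\sigma\alpha+O(\alpha^2),\qquad
\Lambda_0=\tfrac14\sigma\alpha^3+O(\alpha^4).
\end{equation}
By \eqref{eq:de} and $S(\alpha)=0$,
\begin{equation}\label{eq:target}
\pi^2\Theta(\alpha)-T(K)=\cD-\Lambda\bigl(L(K)-2\pi\bigr)+2\pi\Lambda_0 .
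\end{equation}

A cell $I$ is \emph{active} if $\alpha/4<|I|\le\alpha^{1/10}$. There are finitely many active cells, and we let $W$ be the complement of their union. Let $\eta>0$ be the small absolute constant fixed in Lemma~\ref{lem:good} below. An active cell $I=(0,\ell)$ is \emph{good} if
\[
|\ell-\alpha|<\eta\alpha\qquad\text{and}\qquad\beta_I:=\int_0^\ell(\theta-\omega)\dd\theta<\eta\alpha^2,
\]
and \emph{bad} otherwise. Let $g_I$ be the mean of $g$ on $I$. For a test function $\psi_I$, chosen below, put
\[
\cD_I=J(\psi_I)-\frac1{16}\int_I(g-g_I)^2,\qquad
\cE_I=\int_I\rho\sec\omega-|I|\sqrt{1+g_I},
\]
\[
S_I=\cD_I-\Lambda\cE_I+\Lambda_0|I|,\qquad
S_W=\Lambda_0|W|-\Lambda\int_W\rho(\sec\omega-1).
\]

\begin{lemma}\label{lem:W}
Put $s_W=\alpha^3|W|$. Then $\int_W\omega^2\le\alpha^2|W|/16$ and $S_W\ge cs_W$.
\end{lemma}

\begin{proof}
On cells of length at most $\alpha/4$, we have $|\omega|\le\alpha/4$ by \eqref{eq:cell}. On a cell $I$ longer than $\alpha^{1/10}$, monotonicity of $\rho$ and Lemma~\ref{lem:apriori} give $\int_I|t|\le C\alpha^{5/4}$. Hence
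\[
\int_It^2\le\Bigl(\int_I|t|\Bigr)^{1/2}\Bigl(\int_I|t|^3\Bigr)^{1/2}\le C\alpha^{17/8}=o(1)\,\alpha^2|I| .
\]
This proves the first assertion. By \eqref{eq:mult}, $S_W\ge\frac\sigma4\bigl(1-\frac9{16}-o(1)\bigr)\alpha^3|W|$.
\end{proof}

For a good cell, put $\tilde\rho=\rho/\sqrt{1+g_I}$ and
\[
\psi_I=(1+g_I)\psi_\ell,\qquad \delta_I=(\ell-\alpha)^2+\beta_I,\qquad s_I=\alpha^2\delta_I .
\]
The functions $\tilde\rho$ and $\rho_\ell$ have the same mean square, so they agree at some point. Their logarithmic derivatives differ by $\tan\theta-\tan\omega$. Therefore
\begin{equation}\label{eq:close}
\|\tilde\rho-\rho_\ell\|_\infty\le C\beta_I\le C\alpha\sqrt{\delta_I}.
\end{equation}

\begin{lemma}\label{lem:good}
If $\eta$ is a sufficiently small absolute constant, there is $k_0=O(\alpha^3)$, depending only on $\alpha$, such that every good cell satisfies
\[
S_I\ge cs_I+k_0|I|g_I-o(1)|I|g_I^2 .
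\]
\end{lemma}

\begin{proof}
By scaling, $\cD_I=(1+g_I)^2\tilde\cD$ and $\cE_I=\sqrt{1+g_I}\,\tilde\cE$, where $\tilde\cD,\tilde\cE$ are computed with $\tilde\rho$ and $\psi_\ell$. Write $\xi=\theta-\omega$, $\beta=\beta_I$ and $\psi=\psi_\ell(\cdot,0)$.

We compare with the model cell. Since $\tan\theta-t=(1+O(\alpha^2))\xi$, Lemma~\ref{lem:model}(c) shows that replacing $\tan\theta$ by $t$ changes $E(\psi_\ell)$ by $O(\alpha^3\beta)$. We also have $\tilde\rho=1+O(\alpha^2)$, $|\psi|\le C\alpha^2$, and
\[
\tilde\cE=\int_I\tilde\rho(\sec\omega-1)-\frac12\int_I(\tilde\rho-1)^2 .
\]
Together with \eqref{eq:d} and \eqref{eq:close}, these facts give
\begin{equation}\label{eq:first}
\tilde\cD=d(\ell)-\int_I\psi\xi+O(\alpha^3\beta),\qquad
\tilde\cE=e(\ell)-\frac12\int_I(\theta^2-\omega^2)+O(\alpha^3\beta).
\end{equation}
For small $\eta$ we have $S''(\ell)=6\sigma\ell^2-\Lambda\ell+O(\alpha^3)\ge\sigma\alpha^2$ on $|\ell-\alpha|\le\eta\alpha$. Thus $S(\ell)\ge c\alpha^2(\ell-\alpha)^2$. We claim that
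\begin{equation}\label{eq:pressure}
\int_I\Bigl[\frac\Lambda2(\theta^2-\omega^2)-\psi\xi\Bigr]\ge c\alpha^2\beta .
\end{equation}

Let $x=(1-\lambda)\ell$ with $0\le\lambda\le1$. Then $\int_x^\ell\psi=-\int_I\psi'(\theta)(\theta-x)_+\dd\theta$, and we may subtract its mean from $(\theta-x)_+$. The resulting function has squared norm $\ell^3\lambda^3(4-3\lambda)/12$. Lemma~\ref{lem:model}(b) and $\lambda(4-3\lambda)\le(2-\lambda)^2$ give
\[
\int_x^\ell\psi\le(1+C\alpha)\frac{\ell^3}{12}\lambda(2-\lambda)=(1+C\alpha)\frac\ell6\int_x^\ell\theta\dd\theta .
\]
Split $\xi=\xi_1+\xi_2$ with $\xi_1=\min\{\xi,\sqrt\eta\,\alpha\}$. As $\xi_1$ is nonnegative and nondecreasing, the last estimate yields $\int\psi\xi_1\le(1+C\alpha)\frac\ell6\int\theta\xi_1$. Also $\int\theta\xi_1\ge\frac\ell2\int\xi_1$. Now $\frac92\sigma=0.1744\ldots>\frac16$. So, for $\eta\le\frac1{100}$,
\[
\int_I(\Lambda\theta-\psi)\xi_1\ge c\alpha^2\int_I\xi_1
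\]
with $c$ independent of $\eta$. Since $\beta<\eta\alpha^2$, the function $\xi_2$ is supported within distance $\sqrt\eta\,\alpha$ of $\ell$. There $|\psi|\le C\eta^{1/4}\alpha^2$ by Lemma~\ref{lem:model}(b), and $\theta-\xi_1\ge\alpha/2$. Finally, $\xi\le\theta$ implies
\[
\theta^2-\omega^2\ge2\theta\xi_1-\sqrt\eta\,\alpha\,\xi_1+(\theta-\xi_1)\xi_2 .
\]
Fixing $\eta$ small enough proves \eqref{eq:pressure}.

It follows that $\tilde\cD-\Lambda\tilde\cE+\Lambda_0\ell\ge cs_I$. The quantity $S_I$ differs from this one by $g_I(2\tilde\cD-\frac12\Lambda\tilde\cE)+O(\alpha^4g_I^2)$. By \eqref{eq:first},
\[
2\tilde\cD-\tfrac12\Lambda\tilde\cE=k_0\ell+O\bigl(\alpha^3\sqrt{\delta_I}\bigr),
\qquad k_0=\frac{2d(\alpha)-\frac12\Lambda e(\alpha)}\alpha .
\]
Young's inequality completes the proof.
\end{proof}

For a bad cell, let $\psi_I$ be the maximizer in \eqref{eq:flat} for $\varphi=\omega$, and put
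\[
s_I=\langle\omega,G_\ell\omega\rangle+\alpha\int_I\omega^2+\alpha^3\ell .
\]

\begin{lemma}\label{lem:bad}
Every bad cell satisfies $S_I\ge cs_I$, $E_0(\psi_I)\le s_I$ and $\int_I(g-g_I)^2=o(1)s_I$.
\end{lemma}

\begin{proof}
Pointwise, $g'/2=\rho^2t=(1+o(1))\omega$. Since $\omega$ and the kernel are nonnegative, $J(\psi_I)=(\frac14+o(1))\langle\omega,G_\ell\omega\rangle$. Also $E_0(\psi_I)=\frac14\langle\omega,G_\ell\omega\rangle$. Expanding $g$ in cosines gives
\[
\int_I(g-g_I)^2\le\frac\ell\pi\langle g',G_\ell g'\rangle\le C\alpha^{1/10}s_I .
\]
Since $\int_I\rho\le\ell\sqrt{1+g_I}$, we have $\cE_I\le(\frac12+o(1))\int_I\omega^2$. Set $\varphi(x)=\omega(\alpha x)/\alpha$ on $(0,\ell/\alpha)$. By \eqref{eq:mult},
\[
S_I\ge\tfrac14\sigma\alpha^4\cS(\varphi)-o(1)s_I .
\]
Now apply \eqref{eq:line-stable}, which is available by \eqref{eq:cell} and the definition of a bad cell.
\end{proof}

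\section{Proof of the sharp inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $2\pi d(\alpha)/\alpha=\pi\sigma\alpha^3+O(\alpha^4)<\alpha^3$. So \eqref{eq:main} is strict if $\cD>\alpha^3$, and we may assume $\cD\le\alpha^3$.

Let $\gb$ equal $g_I$ on each active cell and $g$ on $W$. Then $\int\gb=0$. Put
\[
s=s_W+\sum_Is_I,\qquad \cN^2=s+\|\gb\|_2^2,
\]
where the sum is over active cells. The number $\cN$ measures the distance from the regular configuration, and all errors will be $o(1)\cN^2$. Let $V$ be the union of $W$ and the bad cells. Lemmas~\ref{lem:W} and~\ref{lem:bad} give
\begin{equation}\label{eq:V}
\alpha^3|V|+\alpha\int_Vt^2\le Cs,\qquad \int_V(g-\gb)^2=o(1)s .
\end{equation}

Let $f$ be the periodic function of mean zero with $f'=-\frac25\gb$, and let $\Psi=e^{-y}f(\theta)$. This function carries flux between cells of different mean radius. Note that $f$ is affine on each active cell and $\|f\|_{H^1}\le C\cN$.

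Apply Proposition~\ref{prop:flux} to $\Psi+\sum_I\psi_I$. We have $\int g^2=\|\gb\|_2^2+\sum_I\int_I(g-g_I)^2$. Since $\int\sqrt{1+\gb}\le2\pi$, we also have
\[
L(K)-2\pi\le\sum_I\cE_I+\int_W\rho(\sec\omega-1).
\]
Thus \eqref{eq:target} gives
\begin{equation}\label{eq:master}
\pi^2\Theta(\alpha)-T(K)\ge\Bigl(S_W+\sum_IS_I\Bigr)+\Bigl(J(\Psi)-\frac{\|\gb\|_2^2}{16}\Bigr)-2\sum_IE(\psi_I,\Psi).
\end{equation}
We estimate the three terms in turn.

\smallskip\noindent\emph{The cell terms.}
By \eqref{eq:V}, the sum of $k_0|I|g_I$ over the good cells is $-k_0\int_V\gb=O(\alpha^{3/2})\cN^2$. The lemmas of Section~\ref{sec:single} therefore give
\begin{equation}\label{eq:T1}
S_W+\sum_IS_I\ge cs-o(1)\cN^2 .
\end{equation}

\smallskip\noindent\emph{The transfer term.}
We first show that
\begin{equation}\label{eq:p}
\int\bigl|p-r_\alpha-\tfrac12\gb\bigr|=o(1)\cN .
\end{equation}
On $V$ the integrand is at most $|g-\gb|+C(g^2+t^2+\alpha^2)$. By Lemma~\ref{lem:apriori} and \eqref{eq:V}, the integral $\int_V(t^2+\alpha^2)$ is at most $C\min\{\alpha^2,s/\alpha\}\le C\sqrt{\alpha s}$. The other terms on $V$ contribute $o(1)\cN$.

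On a good cell, $p=\sqrt{1+g_I}\,\tilde\rho\cos\omega$. By \eqref{eq:close},
\[
\tilde\rho\cos\omega=r_\alpha+O\bigl(\alpha\sqrt{\delta_I}+\alpha(\theta-\omega)\bigr).
\]
So this cell contributes at most $o(1)\int_I|\gb|+C\alpha\sqrt{s_I}$. There are at most $C/\alpha$ good cells, so $\alpha\sum\sqrt{s_I}\le C\sqrt{\alpha s}$. This proves \eqref{eq:p}.

By \eqref{eq:center} and \eqref{eq:p}, the Fourier coefficients of $\gb$ of order $\pm1$ are $o(1)\cN$. Hence $\int f^2\le\frac14\int f'^2+o(1)\cN^2$, and
\[
E(\Psi)=\frac12\int\bigl[(f'-tf)^2+f^2\bigr]\le\frac1{10}\|\gb\|_2^2+o(1)\cN^2 .
\]
On the other hand, $\frac12\int fg'=\frac15\int\gb g=\frac15\|\gb\|_2^2$. Therefore
\begin{equation}\label{eq:T2}
J(\Psi)-\frac1{16}\|\gb\|_2^2\ge\frac3{80}\|\gb\|_2^2-o(1)\cN^2 .
\end{equation}

\smallskip\noindent\emph{The mixed terms.}
On an active cell, put
\[
M_1=\int_0^\infty e^{-y}\partial_y\psi_I\dd y=-\psi_I(\cdot,0)+\int_0^\infty e^{-y}\psi_I\dd y,
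\qquad
M_2=\int_0^\infty e^{-y}\partial_\theta\psi_I\dd y .
\]
Since $f'$ is constant on $I$ and $\int_IM_2=0$,
\begin{equation}\label{eq:mixed}
E(\psi_I,\Psi)=\int_I\Bigl[\bigl(tf'-(1+t^2)f\bigr)M_1-tfM_2\Bigr]\dd\theta .
\end{equation}
The Poincar\'e and trace inequalities give $\|M_1\|_2^2\le C|I|E_0(\psi_I)$ and $\|M_2\|_2^2\le E_0(\psi_I)$. For a bad cell, \eqref{eq:mixed} is therefore at most $o(1)\sqrt{s_I}\,\|f\|_{H^1(I)}$ in absolute value. The bad cells contribute $o(1)\cN^2$ in total.

On a good cell, \eqref{eq:mixed} need not vanish when $s_I=0$. We shall compare it with the integral of an exact derivative. Write \eqref{eq:mixed} as $B_0f(0)+B_1f'$, where
\[
B_0=-\int_I\bigl[(1+t^2)M_1+tM_2\bigr],\qquad
B_1=\int_I\bigl[tM_1-\theta(1+t^2)M_1-\theta tM_2\bigr].
\]
Let $B_0^*(\ell),B_1^*(\ell)$ be the values for the model cell. For that cell,
\[
M_1(\ell\theta)=\ell^2\Bigl(-\hat\psi_\ell(\theta,0)+\ell\int_0^\infty e^{-\ell y}\hat\psi_\ell\dd y\Bigr),
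\qquad
M_2(\ell\theta)=\ell^2\int_0^\infty e^{-\ell y}\partial_\theta\hat\psi_\ell\dd y .
\]
By Lemma~\ref{lem:model}(a), these are $O(\ell^2)$ and $O(\ell^{3/2})$ in $L^2(0,1)$, and their $\ell$-derivatives are $O(\ell)$ and $O(\ell^{1/2})$. Hence $B_j^*=O(\ell^{3+j})$ and $\partial_\ell B_j^*=O(\ell^{2+j})$ for $j=0,1$. On a general good cell, $\|t-\tan\theta\|_2\le C\sqrt{\alpha\beta_I}$ and $E_0(\psi_I)\le C\alpha^4$. It follows that
\begin{equation}\label{eq:B}
|B_j-B_j^*(\alpha)|\le C\alpha^2\bigl(\sqrt{\delta_I}+|g_I|\bigr),\qquad j=0,1 .
\end{equation}

For constants $k_1,k_2$ we have
\begin{equation}\label{eq:null}
\int_I(k_1gf+k_2f)'=k_1\bigl(g(\ell)-g(0)\bigr)f(0)+\bigl(k_1g(\ell)+k_2\bigr)\ell f' .
\end{equation}
Choose $k_1,k_2$ so that, on the model cell of opening $\alpha$, the two coefficients are $B_0^*(\alpha)$ and $B_1^*(\alpha)$. On that cell $g=O(\alpha^2)$ and $g(\alpha)-g(0)=\alpha\tan\alpha$. So $k_1=O(\alpha)$ and $k_2=O(\alpha^3)$. Both \eqref{eq:mixed} and the left side of \eqref{eq:null} are unchanged by reflection, under which $f$ becomes $-f(-\theta)$. The same constants therefore serve for both kinds of cells.

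By \eqref{eq:close}, on every good cell the coefficients in \eqref{eq:null} also satisfy \eqref{eq:B}. Since $|f(0)|+|f'|\le C\alpha^{-1/2}\|f\|_{H^1(I)}$, we obtain
\[
\Bigl|E(\psi_I,\Psi)-\int_I(k_1gf+k_2f)'\Bigr|
\le C\sqrt\alpha\,\Bigl(s_I+\int_I(\gb)^2\Bigr)^{1/2}\|f\|_{H^1(I)} .
\]
These errors sum to $o(1)\cN^2$. The integral of $(k_1gf+k_2f)'$ over the circle is zero. By \eqref{eq:V}, its integral over $V$ is bounded in absolute value by
\[
C\bigl(\alpha\|t\|_{L^2(V)}+\alpha\|g\|_{L^2(V)}+\alpha^3|V|^{1/2}\bigr)\|f\|_{H^1}=o(1)\cN^2 .
\]
Altogether,
\begin{equation}\label{eq:T3}
\Bigl|\sum_IE(\psi_I,\Psi)\Bigr|=o(1)\cN^2 .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Inserting \eqref{eq:T1}, \eqref{eq:T2} and \eqref{eq:T3} in \eqref{eq:master} gives, for small $\alpha$,
\[
\pi^2\Theta(\alpha)-T(K)\ge c\cN^2\ge0 .
\]
If equality holds in \eqref{eq:main}, then $\cN=0$. In that case $|W|=0$, there are no bad cells, and every good cell has $\ell=\alpha$, $\omega=\theta$ and $g_I=0$. So $K$ is tiled by copies of the model triangle of opening $\alpha$. Continuity of $\rho$ forces their orientations to alternate, and $K$ is a regular polygon. Conversely, regular polygons give equality.
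\end{proof}

\section{The perimeter deficit}\label{sec:deficit}

Put $X(\alpha)=\tan\alpha/\alpha$. By \eqref{eq:de} and Lemma~\ref{lem:model}(a), $\Theta$ extends analytically to $\alpha=0$, and
\begin{equation}\label{eq:Theta}
\Theta(\alpha)=\frac1{8\pi}-\frac\sigma\pi\alpha^3+O(\alpha^4),
\qquad
-\frac{\Theta'(\alpha)}{X'(\alpha)}=\frac{9\sigma}{2\pi}\alpha+O(\alpha^2).
\end{equation}
Decrease $\alpha_*$ so that the last quotient is positive and increasing on $(0,\alpha_*]$. There is $\gamma>0$ such that
\begin{equation}\label{eq:gap}
T(K)\le\Bigl(\frac1{8\pi}-\gamma\Bigr)|K|^2\qquad\text{for all convex $K$ with }\alpha(K)\ge\alpha_* .
\end{equation}
Indeed, the Saint--Venant deficit controls the square of the Fraenkel asymmetry \cite{BDV}. Convex sets that converge to a disk in measure also converge in the Hausdorff distance, and hence in perimeter.

\begin{proof}[Proof of Corollaries~\ref{cor:extremal} and~\ref{cor:deficit}]
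Choose $N_0$ so that $\alpha_N:=\pi/N<\alpha_*$ and $\Theta(\alpha_N)\ge\frac1{8\pi}-\frac\gamma2$ for $N\ge N_0$. Let $N\ge N_0$, and let $K$ be convex with $|K|=A$ and $\alpha:=\alpha(K)\ge\alpha_N$. Then
\[
\varepsilon:=\varepsilon_N(K)=1-\frac{X(\alpha_N)}{X(\alpha)}\le\min\{1,X(\alpha)-X(\alpha_N)\}.
\]
If $\alpha>\alpha_*$, then $T(R_N)-T(K)\ge\gamma A^2/2$ by \eqref{eq:gap}. If $\alpha\le\alpha_*$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:exact}
T(R_N)-T(K)\ge A^2\bigl(\Theta(\alpha_N)-\Theta(\alpha)\bigr).
\end{equation}
Since $\Theta$ is strictly decreasing on $(0,\alpha_*]$, Corollary~\ref{cor:extremal} follows from the equality case of the theorem.

By \eqref{eq:Theta}, the right side of \eqref{eq:exact} is comparable to $A^2\alpha(\alpha^2-\alpha_N^2)$. Also $\varepsilon$ is comparable to $\alpha^2-\alpha_N^2$, and so $\alpha$ is comparable to $N^{-1}+\sqrt\varepsilon$. This proves \eqref{eq:deficit} for $N\ge N_0$. Equality holds in \eqref{eq:exact} for $K=R_M$ with $N_0\le M<N$. For these polygons the two sides of \eqref{eq:deficit} are comparable, which gives the optimality stated in the introduction.

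Monotonicity of the quotient in \eqref{eq:Theta} gives
\[
\Theta(\alpha_N)-\Theta(\alpha)\ge\Bigl(\frac{9\sigma}{2N}+O(N^{-2})\Bigr)\varepsilon
\qquad(\alpha_N\le\alpha\le\alpha_*).
\]
For $\alpha=\pi/(N-1)$ the two sides agree up to the error term. Together with the case $\alpha>\alpha_*$, this proves \eqref{eq:cN}.

It remains to prove \eqref{eq:deficit} for each fixed $N<N_0$. Take $A=1$, and let $d_H$ be the Hausdorff distance from $P$ to the nearest congruent copy of $R_N$. Wang's stability theorem \cite{Wang} gives a constant $c'_N>0$ such that every simple polygon of area one with at most $N$ sides satisfies
\[
T(R_N)-T(P)\ge c'_N\min\{1,d_H^2\}.
\]
Suppose that $P$ is convex and $d_H$ is small. Center the nearest copy of $R_N$ at the origin. For each of its vertices $a$, a vertex of $P$ maximizing $x\cdot a$ lies within $C_Nd_H$ of $a$. These are all the vertices of $P$. The quantity $\varepsilon_N(P)=1-4N\tan(\pi/N)|P|/L(P)^2$ is a smooth nonnegative function of the vertices that vanishes at $R_N$. Hence $\varepsilon_N(P)\le C_Nd_H^2$. Since always $\varepsilon_N(P)<1$, this gives \eqref{eq:deficit}.
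\end{proof}

\section{Spectral consequence}\label{sec:spectral}

Let $\lambda_1$ denote the first Dirichlet eigenvalue and $j$ the first positive zero of the Bessel function $J_0$. Following \cite[Section~6]{GHL}, we combine the torsion estimate with the Kohler--Jobin inequality $\lambda_1(K)^2T(K)\ge\pi j^4/8$; see \cite{Brasco}.

\begin{corollary}\label{cor:spectral}
Let $K$ be convex and put $\delta=L(K)^2/(4\pi|K|)-1$. As $\delta\to0$,
\begin{equation}\label{eq:FK}
\frac{|K|\lambda_1(K)}{\pi j^2}-1\ge\frac{12\sqrt3\,\zeta(3)}{\pi^3}\,\delta^{3/2}-O(\delta^2),
\end{equation}
and the leading constant is optimal. Moreover, as $N\to\infty$, every convex set $K$ with $|K|=|R_N|$ and $\lambda_1(K)\le\lambda_1(R_N)$ satisfies
\begin{equation}\label{eq:layer}
\frac{L(K)}{L(R_N)}-1\le\frac{\pi^6}{405\,\zeta(3)\,N^3}+O(N^{-4}).
\end{equation}
\end{corollary}

\begin{proof}
Let $\alpha=\alpha(K)$. The Kohler--Jobin inequality, Theorem~\ref{thm:main} and \eqref{eq:Theta} give
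\[
\frac{|K|\lambda_1(K)}{\pi j^2}\ge\bigl(8\pi\Theta(\alpha)\bigr)^{-1/2}=1+4\sigma\alpha^3+O(\alpha^4).
\]
Since $\alpha^2=3\delta+O(\delta^2)$, this is \eqref{eq:FK}. The expansion $|R_N|\lambda_1(R_N)=\pi j^2\bigl(1+4\zeta(3)N^{-3}+O(N^{-5})\bigr)$ of \cite{BGMR} shows that the constant cannot be increased.

For \eqref{eq:layer} we may assume $L(K)\ge L(R_N)$. Put $A=|K|$. By the Kohler--Jobin inequality and \cite[Lemma~6.2]{GHL},
\[
T(R_N)-T(K)\le T(R_N)-\frac{\pi j^4}{8\lambda_1(R_N)^2}=\frac{\pi^3A^2}{45N^4}+O(A^2N^{-5}).
\]
The last assertion of Corollary~\ref{cor:deficit} then gives $\varepsilon_N(K)\le2\pi^6/(405\,\zeta(3)N^3)+O(N^{-4})$, which implies \eqref{eq:layer}.
\end{proof}

The corresponding bound in \cite{GHL} is of order $N^{-2}$ and concerns tangential $N$-gons. Whether the right side of \eqref{eq:layer} can be replaced by zero for all convex sets, as the computations in \cite{FL} suggest, is not decided here.

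\begin{thebibliography}{99}

\bibitem{BGMR} D. Berghaus, B. Georgiev, H. Monien and D. Radchenko, \emph{On Dirichlet eigenvalues of regular polygons}, J. Math. Anal. Appl. 538 (2024).

\bibitem{BBF1} B. Bogosel, D. Bucur and I. Fragal\`a, \emph{Proof of the local version of the P\'olya--Szeg\"o conjecture for the torsional rigidity of polygons}, arXiv:2609.23051.

\bibitem{BBF2} B. Bogosel, D. Bucur and I. Fragal\`a, \emph{Proof of the polygonal Saint-Venant inequality conjectured by P\'olya--Szeg\"o}, arXiv:2611.24573.

\bibitem{Brasco} L. Brasco, \emph{On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique}, ESAIM Control Optim. Calc. Var. 20 (2014).

\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, \emph{Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. 164 (2015).

\bibitem{CGHL} Z. Cheng, C. Gui, Y. Hu and Q. Li, \emph{The P\'olya--Szeg\H{o} conjecture for convex polygons with many sides}, arXiv:2609.18500.

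\bibitem{FGL} I. Fragal\`a, F. Gazzola and J. Lamboley, \emph{Sharp bounds for the $p$-torsion of convex planar domains}, in: Geometric Properties for Parabolic and Elliptic PDE's, Springer, 2013.

\bibitem{FL} I. Ftouhi and J. Lamboley, \emph{Blaschke--Santal\'o diagram for volume, perimeter, and first Dirichlet eigenvalue}, SIAM J. Math. Anal. 53 (2021).

\bibitem{Fuglede} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989).

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{GHL} C. Gui, Y. Hu and Q. Li, \emph{A quantitative P\'olya--Szeg\H{o} theorem for tangential polygons}, arXiv:2607.28768.

\bibitem{GHLZ} C. Gui, Y. Hu, Q. Li and C. Zhang, \emph{Mixed torsion on right triangles and the P\'olya--Szeg\H{o} monotonicity problem for regular polygons}, arXiv:2606.13448.

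\bibitem{LNP} J. Lamboley, A. Novruzi and M. Pierre, \emph{Regularity and singularities of optimal convex shapes in the plane}, Arch. Ration. Mech. Anal. 205 (2012).

\bibitem{Li} Y. Li, \emph{A proof of the polygonal Faber--Krahn inequality}, arXiv:2611.27968.

\bibitem{Makai} E. Makai, \emph{On the principal frequency of a membrane and the torsional rigidity of a beam}, in: Studies in Mathematical Analysis and Related Topics, Stanford University Press, 1962.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Wang} H. Wang, \emph{The P\'olya--Szeg\H{o} inequalities for polygons}, arXiv:2611.22305.

\end{thebibliography}

\end{document}
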